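# Soergel calculus for folded Hecke categories in all types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaramillo Torres presented by generators and relations the equivariantization of the Hecke category of type $A_1\times A_1$ under $\mathbb Z/2$, over a field of characteristic not $2$. We give a finite local presentation of the equivariantized Hecke category for every Coxeter system of finite rank and every finite group $G$ of automorphisms whose order is invertible. Without that hypothesis, even over $\mathbb Z$, the same relations present an explicit full subcategory, and we show that the whole category need not have any countable presentation. We also obtain double leaves bases, and we list the relations for the folding of $A_3$ to $B_2$.

## 1. Introduction

### Previous results

A finite group $G$ of automorphisms of a Coxeter system $(W,S)$ acts on the Hecke category $\mathcal H$. Lusztig [Lu] and Elias [E] used the equivariantization $\mathcal H^G$ to categorify quasi-split Hecke algebras with unequal parameters.

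The category $\mathcal H$ has a diagrammatic presentation [EK, EW16, EW23], completed in type $H_3$ by Nechitailo [N]. Elias suggested that $\mathcal H^G$ should have its own diagrammatic calculus [E, Remark 1.2]. Jaramillo Torres [JT] found one for $W=A_1\times A_1$ and $G=\mathbb Z/2$, over a field of characteristic not $2$. He describes this as the first step of a program, and mentions $A_3$ as a further case. To my knowledge, his is the only nontrivial folding for which a presentation was known.

### Setting

Let $k$ be a principal ideal domain and let $S$ be finite. Let $V$ be a balanced realization of $(W,S)$ over $k$, with roots $\alpha_s\in V$ and coroots $\alpha_s^\vee\in V^*$. As in [EW23], this includes the existence and rotatability of the relevant Jones–Wenzl projectors. These conditions depend only on the Cartan matrix; see [H, §§1–2]. Put $R=\operatorname{Sym}V$, with $V$ in degree $2$.

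Let a finite group $G$ act on $(W,S)$ and on $V$, with $g\alpha_s=\alpha_{gs}$ and $g\alpha_s^\vee=\alpha_{gs}^\vee$. Write $G_a$ for a stabilizer and $G_{a,b}=G_a\cap G_b$. We assume:

**(DS)** The maps $\alpha_s:V^*\to k$ and $\alpha_s^\vee:V^{G_s}\to k$ are surjective for all $s\in S$.

This is automatic if $2\in k^\times$. It is ordinary Demazure surjectivity if $|G|\in k^\times$. Over any $k$, every $G$-invariant Cartan matrix $(a_{st})$ has a realization satisfying (DS). Take $V$ with basis $\{\alpha_t,\varpi_t\}_{t\in S}$, and put $\alpha_s^\vee(\alpha_t)=a_{st}$ and $\alpha_s^\vee(\varpi_t)=\delta_{st}$.

All categories are $k$-linear with graded Hom modules. The operation $\operatorname{Kar}$ adjoins shifts, finite direct sums and images of degree zero idempotents. Let $\mathcal B$ be the Elias–Williamson category, with an object $B_{\mathbf x}$ for each word $\mathbf x$ in $S$, and let $\mathcal H=\operatorname{Kar}\mathcal B$. The group $G$ acts on colours and on polynomials.

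An object of $\mathcal H^G$ is an object $B$ of $\mathcal H$ with degree zero isomorphisms $\theta_g:gB\to B$ such that $\theta_{gh}=\theta_g\circ g(\theta_h)$. Morphisms commute with the $\theta_g$. This category is idempotent complete [JT, §3.2]. For $H\le G$ and a word $\mathbf x$ in $S^H$, put
$$\operatorname{Ind}_H^GB_{\mathbf x}=\bigoplus_{gH\in G/H}B_{g\mathbf x},$$
with $\theta$ permuting the summands.

### New results

In §3 we define a monoidal category $\mathcal D$ by generators and local relations, together with a monoidal functor $F:\mathcal D\to\mathcal H^G$.

**Theorem A.** For all $(W,S)$, $V$, $G$ and $k$ as above:

1. $\mathcal D$ is finitely presented and $F$ is fully faithful.
2. Every Hom module of $\mathcal D$ has the explicit double leaves decomposition (4.4).
3. The essential image of $\operatorname{Kar}\mathcal D$ consists of the summands of sums of shifts of the objects $\operatorname{Ind}_H^GB_{\mathbf x}$. **If $|G|\in k^\times$, then $F$ induces a monoidal equivalence $\operatorname{Kar}\mathcal D\simeq\mathcal H^G$.**
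4. Suppose that $|G|\in k^\times$, that $k$ is a field and that $W$ is finite. Then finitely many further generators and relations give a category whose closure under sums and shifts is already equivalent to $\mathcal H^G$.

This covers the foldings of $A_n$, $D_n$, $E_6$, $F_4$ and $I_2(m)$, triality with $G=\mathbb Z/3$ or $S_3$, and all affine and indefinite types.

For involutions, **Theorem B** (§5) gives a presentation in the style of [JT], with one orange strand and one colour for each orbit in $S$. We write it out for $A_1\times A_1$ and for $A_3$.

**Proposition C** (§6) shows that $|G|\in k^\times$ cannot be dropped from the equivalence in (3), whatever countable set of generating objects one uses.

Transparent strands and landings generalize the orange strands of [JT]. The categories $\mathcal D_H$ below are a form of de-equivariantization [DGNO, §4], with restriction and transfer as in Green's formalism [G]. The usual descent argument divides by $|G|$. We avoid this by treating all subgroups at once and computing transfers in the double leaves basis.

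## 2. Soergel calculus with invariant coefficients

For $H\le G$, let $\mathcal B_H$ be the following strict monoidal category. Its objects are the words in $S^H$. Its generators are:

- boxes labelled by homogeneous $f\in R^H$;
- dots $\eta_s:\emptyset\to s$ and $\epsilon_s:s\to\emptyset$, of degree $1$;
- trivalent vertices $\mu_s:ss\to s$ and $\Delta_s:s\to ss$, of degree $-1$;
- braid vertices $\beta_{st}:sts\cdots\to tst\cdots$, of degree $0$, for $s\ne t$ with $m_{st}<\infty$.

Its relations are those of Elias and Williamson.

**(E0)** Boxes give a $k$-algebra homomorphism $R^H\to\operatorname{End}(\emptyset)$.

**(E1)** $(s,\mu_s,\eta_s,\Delta_s,\epsilon_s)$ is a Frobenius algebra, and $\mu_s\Delta_s=0$.

**(E2)** $\epsilon_s\eta_s=\alpha_s$, and $f\otimes1_s=1_s\otimes s(f)+\eta_s\,\partial_s(f)\,\epsilon_s$.

**(E3)** Rotating $\beta_{st}$ by one strand gives $\beta_{ts}$. The two-colour associativity, Jones–Wenzl and three-colour relations hold for all admissible labellings.

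These make sense because $s$ and $\partial_s$ preserve $R^H$ when $s\in S^H$. The Frobenius and rotation relations encode isotopy invariance, and $\mathcal B_1=\mathcal B$.

The list (E3) is finite, depends only on the Cartan matrix, and is permuted by $G$. Boxes occur in it only in type $H_3$, where they are polynomials in the roots of the three colours.

Our main external input is the double leaves theorem [EW16, §§6–7; EW23, §5], which builds on Libedinsky's light leaves [Li].

**(DL)** *For a balanced, Demazure surjective realization, $\mathcal B(\mathbf x,\mathbf y)$ is a free left $R$-module on any choice $\mathbb L(\mathbf x,\mathbf y)$ of double leaves.*

Double leaves are diagrams without boxes. They use only colours occurring in $\mathbf x$ or $\mathbf y$, and their construction does not depend on the realization. When $W$ has a parabolic subgroup of type $H_3$, the relevant relation and (DL) are taken from the computer-assisted preprint [N, Corollary B]. We do not use [N] otherwise.

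**Lemma 1.** *For words $\mathbf x,\mathbf y$ in $S^H$, the natural map $\mathcal B_H(\mathbf x,\mathbf y)\to\mathcal B(\mathbf x,\mathbf y)^H$ is bijective. Both sides are free left $R^H$-modules on $\mathbb L(\mathbf x,\mathbf y)$.*

*Proof.* The module $V^H$ is free because $k$ is a principal ideal domain. With the roots and restricted coroots indexed by $S^H$, it is a balanced realization of the parabolic subgroup generated by $S^H$. It is Demazure surjective by (DS), since $V^{G_s}\subset V^H$ for $s\in S^H$.

The Elias–Williamson category of $V^H$ maps to $\mathcal B_H$ via $\operatorname{Sym}(V^H)\to R^H$. So (DL) for $V^H$ shows that every box-free diagram in $\mathcal B_H(\mathbf x,\mathbf y)$ lies in the left $R^H$-span of $\mathbb L(\mathbf x,\mathbf y)$. Moving boxes to the left by (E2) writes any diagram as a left $R^H$-combination of box-free ones. Hence the double leaves span $\mathcal B_H(\mathbf x,\mathbf y)$.

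Finally, $H$ fixes each of these double leaves. By (DL) for $V$, they are therefore an $R^H$-basis of $\mathcal B(\mathbf x,\mathbf y)^H$. ∎

## 3. The presentation

### 3.1. Generators

Take as letters the $G$-set $S$ and the $G$-sets $G/H$ for proper subgroups $H$. A word in these letters stands for the product $G$-set, and $G/G$ denotes the empty word $\mathbb 1$. Let $\mathcal P$ be the symmetric strict monoidal category of such words, with
$$\mathcal P(T,U)=\operatorname{Hom}_{kG}(kT,kU).$$
We call its morphisms *coupons*.

The objects of $\mathcal D$ are the words in these letters and one further letter $Y$. The generating morphisms are as follows.

| Generator | Range | Degree |
|---|---|---|
| coupons | morphisms of $\mathcal P$ | $0$ |
| crossings $c_T:TY\to YT$ and $c_T^{-1}$ | $T$ a letter of $\mathcal P$ | $0$ |
| landing $\lambda:SY\to Y$ | | $0$ |
| polynomial dots $[f]_H:G/H\to\mathbb 1$ | $H\le G$, $f\in R^H$ homogeneous | $\deg f$ |
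| $\eta:\mathbb 1\to Y$ and $\epsilon:Y\to\mathbb 1$ | | $1$ |
| $\mu:YY\to Y$ and $\Delta:Y\to YY$ | | $-1$ |
| $\beta_m:Y^m\to Y^m$ | $m=m_{st}<\infty$ for some $s\neq t$ | $0$ |

We reduce to finitely many generators and relations in §4.3.

### 3.2. Transparent strands

For $T\in\mathcal P$ and any word $M$, let $c_{T,M}:TM\to MT$ be the composite of crossings and flips of $\mathcal P$ that moves $T$ past $M$.

**(R1)** Coupons have the identities, linear combinations, composites and tensor products that they have in $\mathcal P$. The crossings $c_T^{\pm1}$ are mutually inverse. The morphism $c_{T,M}$ is natural for coupons in $T$ and for all generators in $M$.

Thus a $G$-set strand slides over every diagram.

The other relations involve diagrams with one additional boundary strand $T=G/H$, for which we introduce notation. Put
$$\mathcal D_H(M,N)=\mathcal D(TM,N).$$
Let $\nabla:T\to TT$ be the diagonal. For $\phi\in\mathcal D_H(M,N)$, the composite with $\psi$ and the tensor product with $\phi'$ are defined to be
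$$\psi\,(1_T\otimes\phi)(\nabla\otimes1)\qquad\text{and}\qquad(\phi\otimes\phi')(1_T\otimes c_{T,M}\otimes1)(\nabla\otimes1).$$
The identity of $M$ is $(T\to\mathbb 1)\otimes1_M$.

Pictorially, one stacks or juxtaposes diagrams, pulls their $T$-legs to the lower left, and joins them. By (R1) the routes do not matter. The order of joining does not matter because $\nabla$ is coassociative and cocommutative. So $\mathcal D_H$ is a strict monoidal category, and $\mathcal D_G=\mathcal D$.

For $L\le K$, let $\pi:G/L\to G/K$ be the projection and $\pi^t$ its transpose. For $g\in G$, let $r_g:G/gHg^{-1}\to G/H$ be the $G$-map sending the trivial coset to $gH$. Define
$$\operatorname{res}^K_L\phi=\phi(\pi\otimes1),\qquad \operatorname{tr}^K_L\phi=\phi(\pi^t\otimes1),\qquad {}^g\phi=\phi(r_g\otimes1).$$
The following three facts use only (R1).

**(P1)** Restriction and conjugation are strict monoidal functors, since $G$-maps commute with diagonals. We usually omit $\operatorname{res}$ from the notation.

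**(P2)** Let $*$ denote composition or tensor product. For $\psi$ in $\mathcal D_K$ and $\phi$ in $\mathcal D_L$,
$$\operatorname{tr}_L^K(\psi*\phi)=\psi*\operatorname{tr}_L^K\phi,\qquad \operatorname{tr}_L^K(\phi*\psi)=\operatorname{tr}_L^K(\phi)*\psi .$$
This follows from the coupon identity $(\pi\otimes1)\nabla\pi^t=(1\otimes\pi^t)\nabla$ and its mirror image.

**(P3)** An $H$-equivariant map $u:kU\to kU'$ defines a morphism of $\mathcal D_H$, namely the coupon $gH\otimes x\mapsto gu(g^{-1}x)$. On these *$H$-coupons*, composition, tensor product and restriction are the usual operations, and $\operatorname{tr}_L^Ku=\sum_{g\in K/L}gug^{-1}$. By (R1) they slide through crossings in $\mathcal D_H$:
$$c_{U',M}(u\otimes1_M)=(1_M\otimes u)c_{U,M}.$$

In particular, a fixed point $x\in U^H$ gives $H$-coupons $|x\rangle:\mathbb 1\to U$ and $\langle x|:U\to\mathbb 1$, the basis vector and its dual. For $s\in S^H$ put
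$$e_s=\lambda\circ(|s\rangle\otimes1_Y)\in\mathcal D_H(Y,Y),\qquad e_{s_1\cdots s_n}=e_{s_1}\otimes\cdots\otimes e_{s_n}.$$
A superscript $(i)$ means that a morphism is applied starting at the $i$-th strand.

For a diagram $D$ of $\mathcal B_H$, define $D^\flat$ in $\mathcal D_H$ in three steps:

1. Replace every colour by $Y$, and every vertex by the corresponding uncoloured vertex.
2. Replace each box $f$ by $[f]_H$.
3. Place $e_s$ on every edge that had colour $s$.

Thus $1_s^\flat=e_s$ and $\mu_s^\flat=e_s\mu e_{ss}$.

### 3.3. The remaining relations

**(R2)** The landing $\lambda$ makes $Y$ a unital module over the algebra $kS$ in which the elements of $S$ are orthogonal idempotents.

Consequently $e_se_t=\delta_{st}e_s$.

**(R3)** The map $f\mapsto[f]=[f]_H$ is a $k$-algebra homomorphism $R^H\to\mathcal D_H(\mathbb 1,\mathbb 1)$, and
$$\operatorname{res}_L^K[f]=[f],\qquad{}^g[f]=[gf],\qquad\operatorname{tr}_L^K[f]=\Big[\sum_{g\in K/L}gf\Big].$$

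The following relations are imposed in $\mathcal D_H$, for $H\le G$, $s,t\in S^H$ and $f\in R^H$.

**(R4)** Landings slide through vertices:
$$e_s\mu=\mu e_s^{(1)}=\mu e_s^{(2)},\qquad\Delta e_s=e_s^{(1)}\Delta=e_s^{(2)}\Delta,\qquad e_s^{(j)}\beta_m=\beta_me_s^{(i)}\quad(i-j\text{ odd}).$$
Moreover, $\beta_me_s^{(1)}e_t^{(2)}=0$ if $m_{st}\ne m$.

**(R5)** $(Y,\mu,\eta,\Delta,\epsilon)$ is a Frobenius algebra with $\mu\Delta=0$, and
$$\epsilon e_s\eta=[\alpha_s],\qquad[f]\otimes e_s=e_s\otimes[s(f)]+e_s\eta\,[\partial_sf]\,\epsilon e_s.$$

**(R6)** $r^\flat=0$ for each relation $r=0$ of (E3) with colours in $S^H$.

An equation in $\mathcal D_H$ is an ordinary local relation in $\mathcal D$, so this completes the definition of $\mathcal D$. By (P1), it is enough to impose (R4)–(R6) for one choice of labels in each $G$-orbit, with $H$ their stabilizer.

### 3.4. The functor

A *colouring* of a word $M$ assigns an element of $S$ to each letter $Y$, and an element of $T$ to each $G$-set letter $T$. The colourings form a $G$-set $|M|$. For $a\in|M|$, let $\mathbf a$ be the word in $S$ read from the letters $Y$. Put
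$$F(M)=\bigoplus_{a\in|M|}B_{\mathbf a},$$
with $\theta$ permuting the summands.

Morphisms $F(M)\to F(N)$ in $\mathcal H^G$ are the matrices $A$ with $A_{ba}\in\mathcal B(\mathbf a,\mathbf b)$ and $A_{gb,ga}=g(A_{ba})$. Their tensor product is the Kronecker product. Hence
$$\mathcal H^G(FM,FN)\cong\bigoplus_{(a,b)\in G\backslash(|M|\times|N|)}\mathcal B(\mathbf a,\mathbf b)^{G_{a,b}},\tag{3.1}$$
where sums over orbits always run over representatives.

Send each coupon to its matrix. Send the other generators to the invariant matrices with the following entries, all others being zero:

- $F(c_T)$ has entry $1_s$ from $(x,s)$ to $(s,x)$.
- $F(\lambda)$ has entry $1_s$ from $(s,s)$ to $s$.
- $F([f]_H)$ has entry $gf$ at $gH$.
- $F(\eta),F(\epsilon),F(\mu),F(\Delta)$ have entries $\eta_s,\epsilon_s,\mu_s,\Delta_s$, for $s\in S$.
- $F(\beta_m)$ has entries $\beta_{st}$, for all ordered pairs with $m_{st}=m$.

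Relations (R1) and (R2) hold entry by entry.

For a diagram $\phi$ of $\mathcal D_H$, put $F_H(\phi)_{ba}=F(\phi)_{b,(H,a)}$. By invariance, $F_H(\phi)$ determines $F(\phi)$. The assignment $F_H$ preserves composition and tensor product. It is unchanged by restriction, and it turns conjugation and transfer into the action of $g$ and of $\sum_{g\in K/L}g$.

Now $F_H[f]=f$, and $F_H(e_s)$ is the projection onto $B_s$. This gives (R3) and (R4). It also shows that
$$F_H(D^\flat)\text{ is the matrix with the single entry }D.\tag{3.2}$$
So (R5) and (R6) follow from (E1)–(E3), since a direct sum of Frobenius algebras is a Frobenius algebra. Thus $F$ is well defined.

## 4. Proof of Theorem A

### 4.1. Full faithfulness and bases

**Lemma 2.** *The assignment $D\mapsto D^\flat$ is well defined on morphisms of $\mathcal B_H$, and it respects composition, tensor product and restriction.*

*Proof.* On the free monoidal category it is the monoidal functor to $\operatorname{Kar}\mathcal D_H$ with $s\mapsto(Y,e_s)$. It respects (E0), (E2) and (E3) by (R3), (R5) and (R6).

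Each diagram in (E1) is connected, has one colour and meets the boundary. By (R4), all its idempotents slide to the boundary. So (E1) follows from the uncoloured relations in (R5).

Compatibility with restriction holds on generators, by (P3) and (R3). ∎

The next lemma takes the place of averaging over $G$.

**Lemma 3.** *Let $L\le K$, let $\mathbf x,\mathbf y$ be words in $S^K$, and let $D\in\mathcal B_L(\mathbf x,\mathbf y)$. Then $\operatorname{tr}_L^K(D^\flat)\in\mathcal B_K(\mathbf x,\mathbf y)^\flat$.*

The interior of $D$ may contain colours and polynomials that $K$ does not fix.

*Proof.* By Lemma 1 we can write $D=\sum_\Lambda f_\Lambda\otimes\Lambda$ in $\mathcal B_L$, with $\Lambda\in\mathbb L(\mathbf x,\mathbf y)$ and $f_\Lambda\in R^L$. Each $\Lambda$ has no boxes and has all its colours in $S^K$, so $\Lambda^\flat$ is restricted from $\mathcal D_K$. By Lemma 2, (P2) and (R3),
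$$\operatorname{tr}_L^K(D^\flat)=\sum_\Lambda\Big[\sum_{g\in K/L}gf_\Lambda\Big]\otimes\Lambda^\flat .$$
The right side lies in $\mathcal B_K(\mathbf x,\mathbf y)^\flat$. ∎

Let $a\in|M|^H$, and let $n$ be the length of $\mathbf a$. Define $i_a:Y^n\to M$ and $p_a:M\to Y^n$ in $\mathcal D_H$ as tensor products over the letters of $M$. A letter $Y$ coloured $s$ contributes $e_s$ to both. A $G$-set letter coloured $x$ contributes $|x\rangle$ to $i_a$ and $\langle x|$ to $p_a$.

For $\phi\in\mathcal D(M,N)$, define its *entries* by
$$\phi_{ba}=p_b\,\phi\,i_a\quad\text{in }\mathcal D_{G_{a,b}}.$$

**Lemma 4.** *For $K\le G$ and $\phi\in\mathcal D(M,N)$,*
$$1_M=\sum_{a\in K\backslash|M|}\operatorname{tr}_{K_a}^K(i_ap_a)\quad\text{in }\mathcal D_K,\tag{4.1}$$
$$\phi=\sum_{(a,b)\in G\backslash(|M|\times|N|)}\operatorname{tr}_{G_{a,b}}^G(i_b\,\phi_{ba}\,p_a).\tag{4.2}$$

*Proof.* Each letter $M_j$ of $M$ is a unital module over the pointwise algebra $k|M_j|$. For $Y$ this is (R2), and a $G$-set letter is the regular module. Regard $|M|$ as a word of $\mathcal P$. Let $E_M:|M|\,M\to M$ be the tensor product of these actions, precomposed with the crossings that bring each $|M_j|$ next to $M_j$.

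By (P3), vectors slide through these crossings. Therefore
$$E_M(|a\rangle\otimes1_M)=i_ap_a,\qquad E_M(u_M\otimes1_M)=1_M,$$
where $u_M=\sum_{a\in|M|}a$ is the tensor product of the units. Also by (P3),
$$u_M=\sum_{a\in K\backslash|M|}\operatorname{tr}_{K_a}^K|a\rangle.$$
Now (P2) gives (4.1).

For (4.2), apply the same argument to $E_N\circ(1_{|N|}\otimes\phi E_M):|N|\,|M|\,M\to N$. Inserting $|b\rangle\otimes|a\rangle$ gives $i_b\phi_{ba}p_a$, and inserting $u_N\otimes u_M$ gives $\phi$. ∎

**Lemma 5.** *Every entry $\phi_{ba}$ of every morphism $\phi$ of $\mathcal D$ lies in $\mathcal B_{G_{a,b}}(\mathbf a,\mathbf b)^\flat$.*

*Proof.* We first check identities of letters and generators.

- The entries of a coupon are scalars, by (P3). The entries of $1_Y$ are $\delta_{st}e_s$.
- By (P3), $c_T(|x\rangle\otimes e_s)=e_s\otimes|x\rangle$. So the entries of $c_T^{\pm1}$ are $e_s$ or $0$.
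- The entries of $\lambda$ are $e_u\lambda(|s\rangle\otimes e_t)=e_ue_se_t$, which is $e_s$ or $0$.
- The entry of $[f]_H:G/H\to\mathbb 1$ at $gH$ is ${}^g[f]=[gf]$.
- The entries of $\eta$ and $\epsilon$ are $\eta_s^\flat$ and $\epsilon_s^\flat$.
- By (R4), $e_u\mu(e_s\otimes e_t)=e_ue_se_t\mu$. This is $\mu_s^\flat$ if $s=t=u$, and zero otherwise. The same argument applies to $\Delta$.
- By (R4), $e_{\mathbf b}\beta_me_{\mathbf a}$ vanishes unless $a_i=b_j$ whenever $i-j$ is odd, and $m_{a_1a_2}=m$. In that case it equals $\beta_{a_1a_2}^\flat$.

The property is preserved by linear combinations. It is preserved by tensor products, because the entries of $\phi\otimes\phi'$ are tensor products of restrictions of entries of $\phi$ and $\phi'$.

Finally, suppose that $\phi:M\to N$ and $\psi:N\to Q$ have the property. Fix $a\in|M|$ and $c\in|Q|$, and put $K=G_{a,c}$. Inserting (4.1) for $N$ and using (P2) gives
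$$(\psi\phi)_{ca}=\sum_{b\in K\backslash|N|}\operatorname{tr}_{K_b}^K(\psi_{cb}\,\phi_{ba}).\tag{4.3}$$
Since $K_b=G_{a,b}\cap G_{b,c}$, Lemma 2 gives $\psi_{cb}\phi_{ba}\in\mathcal B_{K_b}(\mathbf a,\mathbf c)^\flat$. The words $\mathbf a$ and $\mathbf c$ have their letters in $S^K$. By Lemma 3, each term of (4.3) lies in $\mathcal B_K(\mathbf a,\mathbf c)^\flat$. ∎

**Faithfulness.** Suppose $F(\phi)=0$. By Lemma 5, write $\phi_{ba}=D^\flat$ with $D\in\mathcal B_{G_{a,b}}(\mathbf a,\mathbf b)$. Applying $F_{G_{a,b}}$ and using (3.2) shows that the image of $D$ in $\mathcal B$ is $F(\phi)_{ba}=0$. Hence $D=0$ by Lemma 1. So all entries of $\phi$ vanish, and $\phi=0$ by (4.2).

**Fullness.** For $D\in\mathcal B_{G_{a,b}}(\mathbf a,\mathbf b)$, the functor $F$ sends $\operatorname{tr}_{G_{a,b}}^G(i_bD^\flat p_a)$ to the invariant matrix supported on the orbit of $(a,b)$ whose entry there is $D$. By Lemma 1 and (3.1), these matrices span $\mathcal H^G(FM,FN)$.

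**Bases.** Lemma 1 and (3.1) now give an isomorphism
$$\bigoplus_{(a,b)\in G\backslash(|M|\times|N|)}\ \bigoplus_{\Lambda\in\mathbb L(\mathbf a,\mathbf b)}R^{G_{a,b}}\ \xrightarrow{\ \sim\ }\ \mathcal D(M,N),\qquad f\longmapsto\operatorname{tr}_{G_{a,b}}^G\big(i_b([f]\otimes\Lambda^\flat)p_a\big).\tag{4.4}$$
The image of $f$ has degree $\deg f+\deg\Lambda$. Homogeneous $k$-bases of the invariant rings therefore give a homogeneous $k$-basis of $\mathcal D(M,N)$. This proves (2).

### 4.2. The essential image

The object $F(M)$ is the sum of the $\operatorname{Ind}_{G_a}^GB_{\mathbf a}$ over the orbits in $|M|$. Conversely, if $\mathbf x$ has length $n$, then $\operatorname{Ind}_H^GB_{\mathbf x}$ is the summand of $F((G/H)Y^n)$ belonging to the orbit of $(H,\mathbf x)$. This identifies the essential image.

Let $(B,\theta)\in\mathcal H^G$. There are equivariant maps
$$B\to\operatorname{Ind}_1^GB=\bigoplus_{g\in G}gB\to B$$
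with components $\theta_g^{-1}$ and $\theta_g$. Their composite is $|G|$. If $|G|\in k^\times$, then $(B,\theta)$ is thus a summand of $\operatorname{Ind}_1^GB$, and hence of a sum of shifts of objects $\operatorname{Ind}_1^GB_{\mathbf x}$. This proves (3).

Suppose in addition that $k$ is a field and $W$ is finite. The degree zero Hom spaces are finite dimensional, so $\mathcal H$ and $\mathcal H^G$ are Krull–Schmidt. Up to shift, the indecomposables $B_w$ of $\mathcal H$ are indexed by $W$ [EW16, §6]. Each indecomposable of $\mathcal H^G$ is a shift of a summand of some $\operatorname{Ind}_1^GB_w$. So there are finitely many up to shift, and each is represented by an idempotent $z$ on a word $M$ of $\mathcal D$.

For each of them, adjoin a letter $Z$ and generators $i:Z\to M$ and $p:M\to Z$, with relations $pi=1$ and $ip=z$. The enlarged category maps to $\operatorname{Kar}\mathcal D$. Every new word is a retract of an old one. Every diagram between old words equals an old diagram, obtained by replacing each $Z$-strand by $z$. So this functor is fully faithful, which proves (4).

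### 4.3. Finiteness

**Lemma 6.** *The monoidal category $\mathcal P$ is finitely presented.*

Ren [R] gives a different skein theory for permutation actions. We include a direct proof.

*Proof.* Let $\mathcal P'$ be generated by bases of the Hom modules of $\mathcal P$ between words of length at most $3$. Impose the identities, composition tables and tensor product tables that involve only such words. This presentation is finite. We show that $\mathcal P'\to\mathcal P$ is fully faithful.

Call a word *short* if it has length at most $1$. By orbit decomposition, a word of length $2$ is a direct sum of short words in $\mathcal P'$. By induction, so is every word. It is therefore enough to show that each morphism of $\mathcal P'$ between short words is a single coupon. Decomposing the first two letters of each three-letter word also shows that $\mathcal P'$ is generated by the coupons between words of length at most $2$.

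A *comb* on a word $T_1\cdots T_n$ is a composite $u_n(u_{n-1}\otimes1)\cdots(u_0\otimes1)$ of coupons $u_0:\mathbb 1\to Z_0$ and $u_j:Z_{j-1}T_j\to Z_j$, with all $Z_j$ short.

Precompose a comb with $1\otimes v\otimes1$, where $v:U\to T_{j+1}\cdots T_{j+r}$ is a coupon between words of length at most $2$. Then $v$ and $u_{j+1},\dots,u_{j+r}$ combine into one coupon $Z_jU\to Z_{j+r}$, using only words of length at most $3$. There are three cases.

- If $U$ is empty, absorb this coupon into $u_j$.
- If $U$ is a letter, the coupon is one step of a comb.
- If $U=U_1U_2$, decompose $Z_jU_1$ into short words. This writes the coupon as a sum of composites of two comb steps.

So the span of the combs is closed under precomposition. It contains the identities of short words, and hence all morphisms with short target. A comb with short source is a single coupon. ∎

By Noether's theorem, each $R^H$ is a finitely generated, hence finitely presented, graded $k$-algebra. Also $R^L$ is a finite $R^K$-module for $L\le K$. Since $\mathcal D_H(\mathbb 1,\mathbb 1)$ is commutative, we need $[f]_H$ only for finitely many algebra generators $f$, subject to finitely many algebra relations.

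The restriction and conjugation relations need only be imposed on algebra generators, by (P1). The transfer relation need only be imposed on module generators, by (P2). The forcing relation in (R5) for $f$ and $f'$ implies it for $ff'$, because
$$\partial_s(ff')=\partial_s(f)s(f')+f\partial_s(f').$$
Naturality in (R1) need only be imposed for letters and generating morphisms. The remaining relations are finite in number. This completes the proof of Theorem A. ∎

*Remark.* Each letter is self-dual, with cup $\Delta\eta$ for $Y$ and $\sum_xx\otimes x$ for a $G$-set. Left and right mates agree entry by entry after applying $F$, so they agree in $\mathcal D$. Thus $\mathcal D$ is pivotal, and its diagrams may be taken up to planar isotopy.

## 5. Involutions

Let $G=\{1,\tau\}$ and $2\in k^\times$. Write $V=V^+\oplus V^-$ for the eigenspace decomposition. Choose signs $\sigma(s)=\pm1$ for the non-fixed $s\in S$, with $\sigma(\tau s)=-\sigma(s)$.

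### 5.1. The orange presentation

The category $\mathcal O$ has letters $X$ (orange) and $Y_I$, for $I\in S/G$. Its generators are:

- an isomorphism $\omega:XX\to\mathbb 1$ and crossing isomorphisms $XY_I\to Y_IX$, with their inverses;
- landings $\ell_I:XY_I\to Y_I$, for $|I|=2$;
- vertices $\eta_I,\epsilon_I,\mu_I,\Delta_I$;
- one braid vertex $\beta_\Omega$ for each orbit $\Omega$ of ordered pairs $(s,t)$ with $2\le m_{st}<\infty$, whose boundary is that of $\beta_{st}$ with colours replaced by their orbits;
- boxes $\mathbb 1\to\mathbb 1$ for $v\in V^+$ and orange dots $X\to\mathbb 1$ for $v\in V^-$, depending linearly on $v$.

**(O1)** Put $c_{X,X}=1_{XX}$. The resulting crossings $c_{X,M}$ are natural in $M$, and $(1_M\otimes\omega)c_{XX,M}=\omega\otimes1_M$.

Define
$$\mathcal O^\sharp(M,N)=\mathcal O(M,N)\oplus\mathcal O(XM,N),$$
and call the two summands *even* and *odd*. To compose or tensor, pull the extra orange legs to the lower left, and join them by $\omega^{-1}$ if there are two. This is the construction of §3.2 for the cocommutative coalgebra $\mathbb 1\oplus X$. So $\mathcal O^\sharp$ is a strict monoidal category, with no signs in its interchange law.

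In $\mathcal O^\sharp$, the landing $\ell_I$ defines an odd endomorphism of $Y_I$, which we also write as $\ell_I$. Boxes and orange dots define an algebra homomorphism $R\to\mathcal O^\sharp(\mathbb 1,\mathbb 1)$. Put
$$e_s=\tfrac12(1+\sigma(s)\ell_I)\quad(s\in I,\ |I|=2),\qquad e_s=1\quad(\tau s=s).$$
For a diagram $D$ of $\mathcal B$, define $D^\flat$ in $\mathcal O^\sharp$ as before, now replacing colours and vertices by their orbits.

**(O2)** $\ell_I^2=1$, and $\ell_I$ slides between all legs of $\mu_I$ and of $\Delta_I$. For $(s,t)\in\Omega$, colour the legs of $\beta_\Omega$ like those of $\beta_{st}$. Then placing $\sigma(u)\ell$ on a leg of non-fixed colour $u$ gives the same result for every such leg.

**(O3)** The even and odd parts of $r^\flat$ vanish, for each relation $r=0$ in (E1)–(E3). In (E2), $f$ runs over a basis of $V$.

**Theorem B.** *There is a monoidal equivalence $\operatorname{Kar}\mathcal O\simeq\mathcal H^G$ sending $X$ to $(\mathbb 1,\theta_\tau=-1)$ and $Y_I$ to $\bigoplus_{s\in I}B_s$.*

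*Proof.* Send $\omega$ and the crossings to identity matrices, and $\ell_I$ to $\operatorname{diag}(\sigma(s))$. Send a box or orange dot to its label. Send each vertex to the matrix of the vertices in its orbit.

These assignments respect (O1). They therefore extend to a functor $F^\sharp$ from even and odd diagrams to $\mathcal H$, which sends even morphisms to $\tau$-invariant ones and odd morphisms to anti-invariant ones. Relation (O2) holds entry by entry. As in (3.2), $F^\sharp(D^\flat)$ has the single entry $D$, so (O3) holds as well.

By (O3) and the twisted Leibniz rule, $\flat$ is well defined on morphisms of $\mathcal B$.

The morphism $1_X$, read as an odd morphism $\kappa:\mathbb 1\to X$, is invertible. Its inverse is $\omega$, read as an odd morphism $X\to\mathbb 1$. Define $i_a$ and $p_a$ as in §4.1, using $\kappa$ and $\kappa^{-1}$ for each letter $X$. Then $1_M=\sum_ai_ap_a$ in $\mathcal O^\sharp$, where $a$ colours each letter $Y_I$ by an element of $I$.

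The nonzero entries $p_b\phi i_a$ of $\omega^{\pm1}$, of the crossings and of the landings are $1$, $e_s$ and $\sigma(s)e_s$, respectively. The entries of boxes and orange dots are their labels. By (O2), an entry of a vertex vanishes unless its colouring is that of a vertex $D$ in the corresponding orbit, and then it equals $D^\flat$.

So all entries of generators lie in $\mathcal B^\flat$. Entries compose by matrix multiplication and tensor by the Kronecker product, so the same holds for every morphism of $\mathcal O^\sharp$. As in §4.1, it follows that $F^\sharp$ is fully faithful.

Taking even parts shows that $\mathcal O\to\mathcal H^G$ is fully faithful. Finally, $\operatorname{Ind}_1^GB_{s_1\cdots s_n}$ is a summand of the image of $(\mathbb 1\oplus X)Y_{Gs_1}\cdots Y_{Gs_n}$. Essential surjectivity follows as in §4.2. ∎

Two observations make (O3) explicit.

First, twice the even part of $r^\flat$ is $r^\flat+(\tau r)^\flat$. If $r:\mathbf x\to\mathbf y$ has a non-fixed colour on its boundary, then
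$$r^\flat=e_{\mathbf y}\big(r^\flat+(\tau r)^\flat\big)e_{\mathbf x}.$$
In that case the even part suffices.

Second, let $D$ be a box-free diagram whose non-fixed edges form $n\ge1$ connected components. Choose one edge in each component, of colours $u_1,\dots,u_n$. By (O2), all idempotents slide to the chosen edges. Hence
$$D^\flat+(\tau D)^\flat=2^{1-n}\sum_{\substack{J\subset\{1,\dots,n\}\\|J|\text{ even}}}\Big(\prod_{j\in J}\sigma(u_j)\Big)\,\overline D_J .\tag{5.1}$$
Here $\overline D_J$ is $D$ with colours replaced by orbits, and with orange arcs joining the chosen edges indexed by $J$ in pairs. For $n=1$, one just replaces colours by orbits.

### 5.2. Type $A_1\times A_1$

Let $S=\{s_1,s_3\}$, let $V$ have basis $\alpha_1,\alpha_3$, and take $\sigma(s_1)=1$. There is one colour $Y$ and one braid vertex $\beta:YY\to YY$. The barbell relations say that
$$\alpha_+:=\alpha_1+\alpha_3=\epsilon\eta,\qquad\alpha_-:=\alpha_1-\alpha_3=\epsilon\ell\eta .$$
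We use them to eliminate boxes and orange dots. Besides (O1), a complete list of relations is the following.

**(a)** $Y$ is a Frobenius algebra with $\mu\Delta=0$, and $\beta$ is invariant under rotation by one strand.

**(b)** $\ell^2=1$, the landing $\ell$ slides through $\mu$ and $\Delta$, and
$$\beta\ell^{(1)}=\ell^{(2)}\beta=-\beta\ell^{(2)}=-\ell^{(1)}\beta.$$

**(c)** $\alpha_+\otimes1_Y+\ell\otimes\alpha_-=\eta\epsilon+\ell\eta\epsilon\ell$.

**(d)** With $\Pi=\frac12(1-\ell\otimes\ell)$,
$$\epsilon^{(1)}\beta=\epsilon^{(2)}\Pi,\qquad\beta\mu^{(1)}=\mu^{(2)}\beta^{(1)}\beta^{(2)}.$$

Indeed, (b) is (O2), while (a) and (d) come from (E1) and (E3) by (5.1). Relation (c) is twice the even part of the relation forcing $\alpha_+$ across $s_1$. The relation forcing $\alpha_-$ across $s_1$ is the rotation of the one for $\alpha_+$ by $180^\circ$, so it is redundant.

This presents the category studied in [JT], and (c) is the polynomial forcing relation of that paper. The brown object $Z$ of [JT] is the image of the idempotent $\frac12(\Pi+\beta)$.

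### 5.3. Type $A_3$

Let $V$ have basis the simple roots $\alpha_1,\alpha_2,\alpha_3$, and let $\tau$ exchange $s_1$ and $s_3$. Keep everything in §5.2. Add a letter $B$ for $s_2$, with vertices $\eta_B,\epsilon_B,\mu_B,\Delta_B$, and put $\alpha_2=\epsilon_B\eta_B$. Add braid vertices
$$\gamma:YBY\to BYB,\qquad\zeta:BYB\to YBY.$$

**Corollary.** *The folded Hecke category of type $A_3$ is the Karoubi envelope of the category with these generators, subject to* (O1), (a)–(d) *and the following relations.*

**(e)** $B$ is a Frobenius algebra with $\mu_B\Delta_B=0$. Rotation by one strand exchanges $\gamma$ and $\zeta$. The landing $\ell$ slides between the three $Y$-legs of $\gamma$, and between those of $\zeta$.

**(f)** $\alpha_2\otimes1_B+1_B\otimes\alpha_2=2\eta_B\epsilon_B$. The elements $\alpha_-$ and $\alpha_++\alpha_2$ slide across $B$, and $\alpha_++2\alpha_2$ slides across $Y$.

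**(g)** $\gamma\mu^{(1)}=\mu_B^{(3)}\gamma^{(1)}\gamma^{(2)}$ and $\zeta\mu_B^{(1)}=\mu^{(3)}\zeta^{(1)}\zeta^{(2)}$.

**(h)** With $C=\Delta\eta\,\epsilon_B\mu_B\,\epsilon^{(2)}:BYB\to YY$,
$$\epsilon^{(2)}\gamma=\tfrac12\Delta_B(\epsilon\otimes1\otimes\epsilon)\big(1+\ell^{(1)}\ell^{(3)}\big)+\Delta_B\eta_B\,\epsilon\mu\,\epsilon_B^{(2)},$$
$$\epsilon_B^{(2)}\zeta=\Delta(\epsilon_B\otimes1\otimes\epsilon_B)+\tfrac12\big(C+\ell^{(1)}C\ell^{(2)}\big).$$

**(i)** On $YBYYBY$,
$$\zeta^{(1)}\gamma^{(3)}\beta^{(5)}\beta^{(2)}\zeta^{(3)}\gamma^{(1)}=\beta^{(3)}\zeta^{(4)}\gamma^{(2)}\beta^{(4)}\beta^{(1)}\zeta^{(2)}\gamma^{(4)}\beta^{(3)}.$$

*Proof.* We identify the instances of (O2) and (O3) not already in §5.2.

Item (e) covers (O2), (E1) and rotation. Together with (c), item (f) is polynomial forcing for the basis $\{\alpha_2,\alpha_-,\alpha_++\alpha_2\}$ across $s_2$, and for the basis $\{\alpha_+,\alpha_-,\alpha_++2\alpha_2\}$ across $s_1$.

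Item (g) is two-colour associativity. Item (i) is the Zamolodchikov relation, which equates the two paths of braid moves from $121321$ to $323123$. In each diagram of these relations the edges coloured $1$ or $3$ form a connected graph, so (5.1) adds no orange arcs.

For $m_{st}=3$, the Jones–Wenzl relation reads
$$\epsilon_s^{(2)}\beta_{st}=\Delta_t(\epsilon_s\otimes1\otimes\epsilon_s)+\Delta_t\eta_t\,\epsilon_s\mu_s\,\epsilon_t^{(2)}.$$
For $(s,t)=(s_1,s_2)$, the first term on the right has two non-fixed components. For $(s,t)=(s_2,s_1)$, the second term does. All other terms have one. So (5.1) gives (h). ∎

## 6. Sharpness

**Proposition C.** *Let $k$ be an uncountable field of characteristic $p$. Suppose that $g\in G$ has order $p$ and that $\dim(V^*)^g\ge2$, which is automatic if $\dim V>p$. Then no countable set of objects generates $\mathcal H^G$ under tensor products, sums, shifts and summands.*

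*Proof.* The parenthetical condition holds when $\dim V>p$ because the Jordan blocks of $g$ have size at most $p$.

Put $P=\langle g\rangle$. The categories $\mathcal H^G$ and $\mathcal H^P$ are Krull–Schmidt, so each object has finitely many summands up to isomorphism. A countable set of objects therefore generates only countably many isomorphism classes.

Every $M\in\mathcal H^P$ is a summand of the restriction to $P$ of $\operatorname{Ind}_P^GM$, namely the summand for the trivial coset. So it suffices to find uncountably many isomorphism classes in $\mathcal H^P$.

For $v\in V$, let $N(v)=\prod_{h\in P}hv\in R^P$. Let $M_v$ be the sum of two copies of $\mathbb 1$, shifted so that the matrices
$$\theta^v_{g^j}=\begin{pmatrix}1&jN(v)\\0&1\end{pmatrix}\qquad(j\in\mathbb Z/p)$$
have degree zero. They define a $P$-equivariant structure on $M_v$.

An isomorphism $M_v\cong M_{v'}$ gives a matrix $A\in GL_2(R)$ with $A\theta_g^v=\theta_g^{v'}g(A)$. Evaluate this equation at a point $\xi\in(V^*)^g$. There $g(A)(\xi)=A(\xi)$ and $N(v)(\xi)=\xi(v)^p$. So $\theta_g^v(\xi)$ and $\theta_g^{v'}(\xi)$ are conjugate, and $\xi(v)=0$ if and only if $\xi(v')=0$.

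Thus the isomorphism class of $M_v$ determines the kernel of $v$ on $(V^*)^g$. Every hyperplane of $(V^*)^g$ is such a kernel, and there are uncountably many hyperplanes. ∎

For example, over an uncountable field this applies in characteristic $2$ to every folding by an involution with $\dim V\ge3$, and in characteristic $3$ to triality with $\dim V\ge4$. In these cases a finite presentation can describe only a proper subcategory of $\mathcal H^G$, as Theorem A does.
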